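\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Leading terms of power sums over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Thakur's hypothesis H1 on power sums for every finite field. We also obtain a Riemann hypothesis for the partial zeta functions of a class of curves of arbitrary genus.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}\label{Introduction}

Let $p$ be a prime, let $q=p^f$, and let $t$ be an indeterminate over $\mathbb F_q$. For $d\geq 0$ and $s\in\mathbb Z$, consider the power sum
$$S_d(s)=\sum_{\substack{a\in\mathbb F_q[t]\text{ monic}\\ \deg a=d}}a^{-s}\in\mathbb F_q(t).$$
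Its terms all have the same degree and they cancel to high order, so the degree of the sum is not apparent. This degree governs the zeros of the Carlitz--Goss zeta function and the non-vanishing of multizeta values (\cite{WAN}, \cite{DIA}, \cite{SHE}, \cite{THA}). Put $D_i=\prod_{j=0}^{i-1}(t^{q^i}-t^{q^j})$ and $\ell_i=\prod_{j=1}^i(t-t^{q^j})$. A generating function of L. Carlitz (\cite{CAR}) gives, for $k\geq 0$,
\begin{equation}\label{Carlitz}
S_d(k+1)=\frac1{\ell_d}\sum_{\substack{k_0+k_1q+\cdots+k_dq^d=k\\ k_i\geq0}}\binom{k_0+\cdots+k_d}{k_0,\ldots,k_d}\prod_{i=0}^d\big(D_i\ell_{d-i}^{q^i}\big)^{-k_i}.
\end{equation}

In 2009, D. Thakur stated three hypotheses on the degrees of these sums (\cite{THA}, section 2.3.1 and appendix A.12). The first one reads:
\begin{quote}
(H1) \emph{Exactly one of the non-zero terms of \eqref{Carlitz} has maximal degree.}
\end{quote}
E. Chen and K. Ono recently proved the third hypothesis for all $q$, and the first two when $q$ is prime (\cite{CHO}). The second is known to fail for $q=4$. Their proof of (H1) uses the fact that the base $q$ in \eqref{Carlitz} is the base $p$ of Lucas' theorem, and they left (H1) open for $q\neq p$.

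We prove (H1) for every $q$, and we identify the leading term (Corollary \ref{H1}). We also determine what survives of the second hypothesis (Corollary \ref{H2}).

The idea is to vary the space over which one sums. Replace $1,t,\ldots,t^d$ by arbitrary elements of the same degrees in an algebraically closed valued field. The power sum then has two expansions: the analogue of \eqref{Carlitz}, and the one given by the binomial theorem. Either expansion has a single leading term exactly when the degree of the sum is independent of the chosen elements. So one has a single leading term if and only if the other does (Theorem \ref{Duality}). The criterion used here is the elementary principle behind Kapranov's theorem in tropical geometry (\cite{EKL}). The link between power sums and the polynomials in \eqref{Carlitz} is also central in E.-U. Gekeler's work on Goss polynomials (\cite{GEK}, \cite{GEK2}).

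For the binomial expansion, uniqueness of the leading term is a theorem of J. Sheats (\cite{SHE}), which followed work of J. Diaz-Vargas for $q=p$ and of B. Poonen for $q=4$. It would suffice for (H1). In section \ref{KeyLemma} we prove a more general statement by a short congruence argument: the degrees $0,1,\ldots,d$ may be replaced by any increasing integers whose consecutive differences are prime to $p$. Our proofs therefore do not depend on \cite{SHE}.

This generality is what Riemann--Roch spaces require. Let $A$ be the ring of functions on a curve of genus $g$ over $\mathbb F_q$ with no pole outside a rational point $\infty$. Suppose for instance that $A$ has a non-constant element whose pole has order less than $p$. Theorem \ref{RH} then says that, for every ideal class and every $p$-adic exponent, all but at most $4g$ zeros of the partial zeta function are simple and lie in the completion at $\infty$. Y. Qiu obtained results of this kind when $q$ is prime or $g\leq (p+q)/2$ (\cite{QIU}). For the sum over all classes, that is, for Goss's zeta function, J. Kramer-Miller and J. Upton treated ordinary curves (\cite{KMU}). We prove nothing about that sum for non-ordinary curves. Section \ref{Examples} shows that some condition on the degrees is needed for uniqueness.

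\section{Notation and preliminaries}\label{Notation}

Let $\mathbb C_\infty$ be the completion of an algebraic closure of $\mathbb F_q((1/t))$. Its valuation $v$ is normalized by $v(t)=-1$, and we write $\deg=-v$. The value group is $\mathbb Q$, and the subfield $\overline{\mathbb F}_q$ maps isomorphically onto the residue field.

For $y\in\mathbb Z_p$, write $y=\sum_{e\geq0}y[e]\,p^e$ with $0\leq y[e]\leq p-1$. Let $\mathcal P(y)$ be the multiset that contains $y[e]$ copies of $p^e$ for each $e$. We write $x\preceq y$ if $\mathcal P(x)\subset\mathcal P(y)$. No multiplicity reaches $p$, so a submultiset of $\mathcal P(y)$ with sum $x$ is equal to $\mathcal P(x)$.

Let $d\geq1$. We denote by $\mathcal T_d(y)$ the set of tuples $m=(m_0,\ldots,m_{d-1})$ of positive multiples of $q-1$ such that
$$m_0[e]+\cdots+m_{d-1}[e]\leq y[e]\quad\text{for all }e\geq0.$$
For such a tuple we put $m_d=y-m_0-\cdots-m_{d-1}\in\mathbb Z_p$. The multisets $\mathcal P(m_0),\ldots,\mathcal P(m_d)$ then form a partition of $\mathcal P(y)$. If $y$ is a negative integer, almost all its digits equal $p-1$, and so $\mathcal T_d(y)\neq\emptyset$.

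For $k\geq0$, we denote by $\mathcal C_d(k)$ the set of tuples $\kappa=(k_0,\ldots,k_d)$ of non-negative integers such that
$$\sum_{i=0}^dk_iq^i=k,\qquad M_\kappa:=\binom{k_0+\cdots+k_d}{k_0,\ldots,k_d}\not\equiv0\pmod p.$$
This set is finite and contains $(k,0,\ldots,0)$.

A \emph{type} is a tuple $n=(n_0,\ldots,n_d)\in\mathbb Q^{d+1}$ with $n_0<\cdots<n_d$. A \emph{frame of type $n$} is a tuple $\xi=(\xi_0,\ldots,\xi_d)\in\mathbb C_\infty^{d+1}$ with $\deg\xi_j=n_j$ for all $j$. Its entries are linearly independent over $\mathbb F_q$. We set
$$V_\xi=\mathbb F_q\xi_0+\cdots+\mathbb F_q\xi_{d-1},\qquad S(\xi;s)=\sum_{a\in\xi_d+V_\xi}a^{-s}.$$
Thus $S_d(s)=S((1,t,\ldots,t^d);s)$. To a type we attach the quantities
$$\wt_n(m)=\sum_{j=0}^{d-1}(n_d-n_j)m_j,$$
$$w_i(n)=q^dn_d-\sum_{j=i}^{d-1}(q^{j+1}-q^j)n_j\quad(0\leq i\leq d),\qquad \wt^*_n(\kappa)=\sum_{i=0}^dk_iw_i(n).$$
Only finitely many tuples $m$ have $\wt_n(m)$ below a given bound. Hence $\wt_n$ attains a minimum on $\mathcal T_d(y)$ whenever this set is non-empty.

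The first expansion is classical.

\begin{lemma}\label{Binomial}
Let $y\in\mathbb Z_p$. There are $B_m\in\mathbb F_p^\times$ such that, in $\mathbb F_q[[u_0,\ldots,u_{d-1}]]$,
$$\sum_{c\in\mathbb F_q^d}\Big(1+\sum_{j=0}^{d-1}c_ju_j\Big)^y=\sum_{m\in\mathcal T_d(y)}B_m\,u_0^{m_0}\cdots u_{d-1}^{m_{d-1}}.$$
\end{lemma}
\begin{proof}
We have $(1+\sum_jc_ju_j)^y=\prod_e(1+\sum_j(c_ju_j)^{p^e})^{y[e]}$. The monomial $\prod_j(c_ju_j)^{m_j}$ occurs in this product exactly when $\sum_{j<d}m_j[e]\leq y[e]$ for all $e$. Its coefficient is then
$$\prod_{e}\frac{y[e]!}{m_0[e]!\cdots m_d[e]!}\in\mathbb F_p^\times.$$
Finally, $\sum_{c\in\mathbb F_q}c^r$ equals $-1$ if $r$ is a positive multiple of $q-1$, and $0$ for every other $r\geq0$.
\end{proof}

The second expansion is Carlitz's. The point for us is that its coefficients can be prescribed freely.

\begin{lemma}\label{Additive}
Let $n$ be a type.

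\noindent 1) Let $\xi$ be a frame of type $n$. There is a unique polynomial $E(z)=\sum_{i=0}^d\alpha_iz^{q^i}$ with kernel $V_\xi$ and $E(\xi_d)=1$. It satisfies $v(\alpha_i)=w_i(n)$ for all $i$, and for $k\geq0$
$$S(\xi;k+1)=\alpha_0\sum_{\kappa\in\mathcal C_d(k)}M_\kappa\,\alpha_0^{k_0}\cdots\alpha_d^{k_d}.$$

\noindent 2) Every $(\alpha_0,\ldots,\alpha_d)\in\mathbb C_\infty^{d+1}$ with $v(\alpha_i)=w_i(n)$ for all $i$ arises in this way from a frame of type $n$.
\end{lemma}
\begin{proof}
1) The polynomial $\prod_{b\in V_\xi}(z-b)$ is $\mathbb F_q$-linear, and $E$ is a scalar multiple of it. Comparing zeros and constant terms, we get
$$1-E(z)=\prod_{a\in\xi_d+V_\xi}\Big(1-\frac za\Big).$$
Since $E'(z)=\alpha_0$, logarithmic differentiation gives
$$\sum_{k\geq0}S(\xi;k+1)z^k=\frac{\alpha_0}{1-E(z)}=\alpha_0\sum_{r\geq0}E(z)^r.$$
The formula follows from the multinomial theorem.

Every $a\in\xi_d+V_\xi$ has degree $n_d$, so $v(\alpha_d)=q^dn_d$. For $j<d$, the space $V_\xi$ has exactly $q^{j+1}-q^j$ elements of degree $n_j$. The Newton polygon of $E$ therefore has its vertices at the abscissas $q^j$, and slope $n_j$ between $q^j$ and $q^{j+1}$. Hence $v(\alpha_{j+1})-v(\alpha_j)=(q^{j+1}-q^j)n_j$, and $v(\alpha_i)=w_i(n)$.

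2) Put $E(z)=\sum_i\alpha_iz^{q^i}$. As $\alpha_0\alpha_d\neq0$, the kernel of $E$ has dimension $d$ over $\mathbb F_q$. The slopes of the Newton polygon of $E$ are $n_0<\cdots<n_{d-1}$, so the kernel contains an element $\xi_j$ of degree $n_j$ for each $j<d$. These elements form a basis of it. Choose $\xi_d$ with $E(\xi_d)=1$. We have
$$w_i(n)-q^in_d=\sum_{j=i}^{d-1}(q^{j+1}-q^j)(n_d-n_j)\geq0,$$
with equality for $i=d$. So the Newton polygon of $E-1$ is a single segment of slope $n_d$, and $\deg\xi_d=n_d$.
\end{proof}

For $\xi=(1,t,\ldots,t^d)$, Carlitz showed that $\alpha_i=(D_i\ell_{d-i}^{q^i})^{-1}$ (\cite{CAR}; \cite{GOS}, chapter 3). This gives \eqref{Carlitz}.

\begin{lemma}\label{Torus}
Let $x\in\mathbb Q^r$. Let $I\subset\mathbb Z^r$ be a non-empty set such that $\{\nu\in I:\nu\cdot x\leq C\}$ is finite for every $C$, and let $\mu=\min_{\nu\in I}\nu\cdot x$. Let $b_\nu\in\mathbb F_p^\times$ for $\nu\in I$, and consider the function
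$$\varphi(X)=v\Big(\sum_{\nu\in I}b_\nu X^\nu\Big)$$
on the set of $X\in\mathbb C_\infty^r$ with $v(X_i)=x_i$ for all $i$. The least value of $\varphi$ is $\mu$. Moreover, $\varphi$ is constant if and only if exactly one $\nu\in I$ satisfies $\nu\cdot x=\mu$.
\end{lemma}
\begin{proof}
Clearly $\varphi\geq\mu$, with equality everywhere if the minimizer is unique. Fix a point $X$ and an element $\lambda$ of valuation $\mu$. For $\zeta\in(\overline{\mathbb F}_q^\times)^r$, the residue of $\lambda^{-1}\sum_\nu b_\nu\zeta^\nu X^\nu$ is a Laurent polynomial $R(\zeta)$ whose non-zero terms are indexed by the minimizers. Since $R\neq0$, it does not vanish at every $\zeta$, so $\varphi$ takes the value $\mu$. If $R$ has at least two terms, it is not a unit in the ring of Laurent polynomials. It then vanishes at some $\zeta$, and $\varphi(\zeta_1X_1,\ldots,\zeta_rX_r)>\mu$.
\end{proof}

\section{A Key Lemma}\label{KeyLemma}

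We begin by showing that a positive multiple of $q-1$ contains $p-1$ substitutes for any given power of $p$.

\begin{lemma}\label{Packets}
Let $b$ be a positive multiple of $q-1$, and let $e\geq0$. Then $\mathcal P(b)$ contains $p-1$ disjoint non-empty submultisets, each with sum congruent to $p^e$ modulo $q-1$.
\end{lemma}
\begin{proof}
We divide $\mathcal P(b)$ into packets. Each packet carries a label $c\in\mathbb Z/f\mathbb Z$, and its sum is congruent to $p^c$ modulo $q-1$. At the start, each element $p^c$ of $\mathcal P(b)$ is a packet with label $c$. For $c=e+1,\ldots,e+f-1$ in turn, we merge the packets with label $c$, $p$ at a time, into packets with label $c+1$, until fewer than $p$ remain.

For $1\leq i\leq f$, let $N_i$ be the final number of packets with label $e+i$. Then $N_i\leq p-1$ for $i<f$, and
$$b\equiv p^{e+1}(N_1+pN_2+\cdots+p^{f-1}N_f)\pmod{q-1}.$$
The integer in parentheses is positive and divisible by $q-1$. Therefore
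$$q-1\leq(p^{f-1}-1)+p^{f-1}N_f,$$
which gives $N_f\geq p-1$.
\end{proof}

Fix $y\in\mathbb Z_p$ and a type $n$. In this section, a \emph{minimizer} is an element of $\mathcal T_d(y)$ at which $\wt_n$ is minimal. Recall that it has an additional entry $m_d$.

\begin{lemma}\label{Exchange}
Let $m$ be a minimizer and let $0\leq i<i'\leq d$. Let $\sigma\preceq m_i$ and $\sigma'\preceq m_{i'}$ be positive integers with $\sigma\equiv\sigma'\pmod{q-1}$. Then $\sigma\leq\sigma'$.
\end{lemma}
\begin{proof}
Move $\mathcal P(\sigma)$ from $\mathcal P(m_i)$ to $\mathcal P(m_{i'})$, and move $\mathcal P(\sigma')$ the other way. We obtain another partition of $\mathcal P(y)$. Its first $d$ parts are non-empty and their sums are divisible by $q-1$, so it defines an element of $\mathcal T_d(y)$. The weight has changed by $(n_{i'}-n_i)(\sigma'-\sigma)$, and this change cannot be negative.
\end{proof}

The next lemma is the main step. At the first digit where two minimizers differ, only two adjacent entries are involved.

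\begin{lemma}\label{Adjacent}
Let $m\neq m'$ be minimizers, and let $e$ be the least integer such that $m_i[e]\neq m'_i[e]$ for some $i<d$. There is an index $j\leq d-1$ such that
$$m_i[e]=m'_i[e]=0\quad\text{for all }i\in\{0,\ldots,d\}\setminus\{j,j+1\}.$$
\end{lemma}
\begin{proof}
Let $j$ be the least index such that $m_j[e]$ or $m'_j[e]$ is non-zero. Then $j\leq d-1$, and by symmetry we may assume that $p^e\preceq m_j$. Suppose that $p^e\preceq m''_i$ for some $m''\in\{m,m'\}$ and some $i$ with $j+2\leq i\leq d$.

Then $j+1\leq d-1$, so $m''_{j+1}$ is a positive multiple of $q-1$. By Lemma \ref{Packets}, $\mathcal P(m''_{j+1})$ contains $p-1$ disjoint non-empty submultisets with sums congruent to $p^e$. Let $\sigma$ be one of these sums. Lemma \ref{Exchange}, applied to $m''$ and the indices $j+1<i$, gives $\sigma\leq p^e$.

Assume that $\sigma<p^e$. All non-zero digits of $\sigma$ then lie in positions below $e$, where $m''_{j+1}$ and $m_{j+1}$ agree. So $\sigma\preceq m_{j+1}$. Lemma \ref{Exchange}, applied to $m$ and the indices $j<j+1$, gives $p^e\leq\sigma$, which is absurd.

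Hence all $p-1$ sums equal $p^e$, and each of the submultisets is a single copy of $p^e$. It follows that
$$y[e]\geq m''_{j+1}[e]+m''_i[e]\geq(p-1)+1,$$
a contradiction.
\end{proof}

\begin{theorem}\label{Unique}
Let $n_0<\cdots<n_d$ be integers such that $p\nmid n_{j+1}-n_j$ for $0\leq j<d$. Let $y\in\mathbb Z_p$ with $\mathcal T_d(y)\neq\emptyset$. Then $\wt_n$ has exactly one minimizer on $\mathcal T_d(y)$.
\end{theorem}
\begin{proof}
Suppose that $m\neq m'$ are minimizers, and take $e$ and $j$ as in Lemma \ref{Adjacent}. Then
$$m_j[e]+m_{j+1}[e]=y[e]=m'_j[e]+m'_{j+1}[e].$$
Put $\delta=m_j[e]-m'_j[e]$. By the choice of $e$ we have $0<|\delta|<p$. The digits below position $e$ agree, so
$$\wt_n(m)-\wt_n(m')\equiv p^e\,\delta\,(n_{j+1}-n_j)\not\equiv0\pmod{p^{e+1}}.$$
This contradicts $\wt_n(m)=\wt_n(m')$.
\end{proof}

\begin{remark}\label{Greedy}
For $n=(0,1,\ldots,d)$ this is the uniqueness assertion of Sheats' theorem (\cite{SHE}). Sheats also describes the minimizer in that case: one first makes $m_0+\cdots+m_{d-1}$ as small as possible, then $m_0+\cdots+m_{d-2}$, and so on. We will not use this description.
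\end{remark}

\section{Thakur's hypotheses}\label{Hypotheses}

\subsection{Comparison of the two expansions}

\begin{theorem}\label{Duality}
Let $k\geq0$ and let $n$ be any type. Then
\begin{equation}\label{Minima}
(k+1)n_d+\min_{m\in\mathcal T_d(-k-1)}\wt_n(m)=w_0(n)+\min_{\kappa\in\mathcal C_d(k)}\wt^*_n(\kappa).
\end{equation}
The minimum on the left is attained only once if and only if the minimum on the right is attained only once. In that case the two minimizers satisfy
\begin{equation}\label{Dictionary}
m_j=q^j(q-1)(1+k_0+\cdots+k_j)\qquad(0\leq j<d).
\end{equation}
\end{theorem}
\begin{proof}
Let $\Sigma\subset\mathbb Q\cup\{+\infty\}$ be the set of values of $v(S(\xi;k+1))$ as $\xi$ runs through the frames of type $n$. Put $u_j=\xi_j/\xi_d$. By Lemmas \ref{Binomial} and \ref{Additive},
$$\xi_d^{-k-1}\sum_{m\in\mathcal T_d(-k-1)}B_m\prod_{j=0}^{d-1}u_j^{m_j}\;=\;S(\xi;k+1)\;=\;\alpha_0\sum_{\kappa\in\mathcal C_d(k)}M_\kappa\prod_{i=0}^d\alpha_i^{k_i}.$$
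As $\xi$ varies, $(u_j)$ runs through all tuples with $v(u_j)=n_d-n_j$. By the second part of Lemma \ref{Additive}, $(\alpha_i)$ runs through all tuples with $v(\alpha_i)=w_i(n)$. The factors $\xi_d^{-k-1}$ and $\alpha_0$ have the fixed valuations $(k+1)n_d$ and $w_0(n)$.

We may therefore apply Lemma \ref{Torus} to both sums. It shows that each side of \eqref{Minima} equals $\min\Sigma$. It also shows that each of the two uniqueness statements is equivalent to $\Sigma$ having one element.

Suppose now that the minimizers $m$ and $\kappa$ are unique. For types $n'$ in a small neighbourhood of $n$, the numbers $n'_d-n'_j$ with $j<d$ are bounded below by a positive constant. So only finitely many elements of $\mathcal T_d(-k-1)$ compete with $m$ there. The set $\mathcal C_d(k)$ is finite too. By continuity, $m$ and $\kappa$ remain the minimizers for all $n'$ close enough to $n$. For these $n'$, \eqref{Minima} reads
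$$(k+1)n'_d+\sum_{j=0}^{d-1}(n'_d-n'_j)m_j=w_0(n')+\sum_{i=0}^dk_iw_i(n').$$
Both sides are linear forms in $n'$. They agree on an open subset of $\mathbb Q^{d+1}$, so they are equal. For $j<d$, the coefficient of $n'_j$ is $-m_j$ on the left and $-(q^{j+1}-q^j)(1+k_0+\cdots+k_j)$ on the right.
\end{proof}

\begin{corollary}\label{Growth}
Let $y\in\mathbb Z_p$, and assume that $\wt_n$ has a unique minimizer $m$ on $\mathcal T_d(y)$. Then $m_{j+1}\geq qm_j$ for $0\leq j\leq d-2$.
\end{corollary}
\begin{proof}
Choose $r$ with $(n_d-n_{d-1})p^r>\wt_n(m)$, and a negative integer $y'\equiv y\pmod{p^r}$. A tuple of weight at most $\wt_n(m)$ has all its $d$ entries below $p^r$. So it lies in $\mathcal T_d(y)$ if and only if it lies in $\mathcal T_d(y')$. Hence $m$ is also the unique minimizer on $\mathcal T_d(y')$, and \eqref{Dictionary} applies.
\end{proof}

\subsection{The case of $\mathbb F_q[t]$}

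We now take $n=(0,1,\ldots,d)$. For $d=0$ the sum \eqref{Carlitz} has one term, so we still assume $d\geq1$. Fix $k\geq0$, and let $m$ be the minimizer of $\sum_j(d-j)m_j$ on $\mathcal T_d(-k-1)$. It is unique by Theorem \ref{Unique}.

\begin{corollary}\label{H1}
Hypothesis {\rm (H1)} holds for every prime power $q$. The term of maximal degree in \eqref{Carlitz} is indexed by
$$k_0=\frac{m_0}{q-1}-1,\qquad k_j=\frac{m_j-qm_{j-1}}{q^j(q-1)}\quad(0<j<d),\qquad k_d=q^{-d}\Big(k-\sum_{j=0}^{d-1}k_jq^j\Big).$$
\end{corollary}
\begin{proof}
The non-zero terms of \eqref{Carlitz} are indexed by $\mathcal C_d(k)$. We have
$$\deg\big(D_i\ell_{d-i}^{q^i}\big)=iq^i+q^{i+1}+\cdots+q^d=w_i(n),$$
so the term indexed by $\kappa$ has degree $-w_0(n)-\wt_n^*(\kappa)$. Theorem \ref{Duality} gives the uniqueness, and the formulas follow by solving \eqref{Dictionary}.
\end{proof}

Thakur's second hypothesis concerns the recursion
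\begin{equation}\label{Recursion}
S_d(s)=-\sum_{\substack{i>0\\ (q-1)\mid i}}\binom{-s}{i}\frac{S_{d-1}(s+i)}{t^{s+i}},\qquad s=k+1.
\end{equation}
It asserts that one term has larger degree than all the others, and that this is the first non-zero term. The second assertion can fail when $q$ is not prime. The first one always holds, and it only requires the uniqueness of $m$.

\begin{corollary}\label{H2}
For every $q$, exactly one term of \eqref{Recursion} has maximal degree, namely the term with $i=m_0$.
\end{corollary}
\begin{proof}
Take $y=-s$ in Lemma \ref{Binomial}, and expand the left side in powers of $u_0$. Then put $u_j=t^{j-d}$ and multiply by $t^{-ds}$. This gives \eqref{Recursion}, and its $i$-th term is the part of the binomial expansion indexed by the tuples with first entry $i$. For $i=m_0$ this part has valuation $ds+\wt_n(m)$. For every other $i$ its valuation is larger.
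\end{proof}

\section{Partial zeta functions}\label{Zeta}

Let $K$ be a function field of genus $g$ with field of constants $\mathbb F_q$, and let $\infty$ be a place of degree one. Let $A\subset K$ be the ring of functions with no pole outside $\infty$. Choose a uniformizer $\pi$ at $\infty$, and identify the completion $K_\infty=\mathbb F_q((\pi))$ with $\mathbb F_q((1/t))\subset\mathbb C_\infty$ by $\pi=1/t$. An element $a\in K^\times$ is called monic if $\langle a\rangle:=\pi^{\deg a}a$ is congruent to $1$ modulo $\pi$.

Let $J$ be a non-zero fractional ideal of $A$. Let $n_0<n_1<\cdots$ be the degrees of its non-zero elements, and put $\Delta_j=n_{j+1}-n_j$. For $y\in\mathbb Z_p$, the partial zeta function of $J$ is
$$Z_J(T,y)=\sum_{i\geq0}c_i(y)\,T^{n_i-n_0},\qquad c_i(y)=\sum_{\substack{a\in J\text{ monic}\\ \deg a=n_i}}\langle a\rangle^y\in K_\infty.$$
For $J=A$ it interpolates the sums over monic elements studied by Thakur. Goss's zeta function is a sum of monomial multiples of these series, one for each ideal class (\cite{GOS}, chapter 8).

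Choose a monic $\xi_j\in J$ of degree $n_j$ for each $j$. Since $\xi_0A\subset J$, the Weierstrass gap theorem shows that at most $g$ integers greater than $n_0$ are missing from the sequence $(n_j)$, and that all of them are less than $n_0+2g$. Thus
\begin{equation}\label{Gaps}
\sum_{j\geq0}(\Delta_j-1)\leq g,\qquad\Delta_j=1\quad\text{for }j\geq2g-1.
\end{equation}

\begin{theorem}\label{RH}
Assume that no $\Delta_j$ is divisible by $p$. Let $y\in\mathbb Z_p$.

\noindent 1) For $i\geq1$, we have $c_i(y)\neq0$ if and only if $\mathcal T_i(y)\neq\emptyset$, and then
$$v(c_i(y))=\min_{m\in\mathcal T_i(y)}\sum_{j=0}^{i-1}(n_i-n_j)m_j.$$

\noindent 2) With at most $4g$ exceptions, counted with multiplicity, the zeros of the entire function $Z_J(\cdot,y)$ are simple, lie in $K_\infty$, and have pairwise distinct valuations.
\end{theorem}
\begin{proof}
1) Since $\infty$ has degree one, the monic elements of $J$ of degree $n_i$ form the set $\xi_i+\mathbb F_q\xi_0+\cdots+\mathbb F_q\xi_{i-1}$. Hence
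$$c_i(y)=\langle\xi_i\rangle^y\sum_{b\in\mathbb F_q^i}\Big(1+\sum_{j=0}^{i-1}b_j\frac{\xi_j}{\xi_i}\Big)^y.$$
The assertion follows from Lemma \ref{Binomial} and Theorem \ref{Unique}.

2) Put $\mu_i=v(c_i(y))\geq0$, so that $\mu_0=0$. If $\mu_i=+\infty$, then $\mu_{i+1}=+\infty$ by 1). For $m\in\mathcal T_{i+1}(y)$, put $W_j=m_0+\cdots+m_j$ for $0\leq j\leq i$. The weight of $m$ is then $\sum_{j=0}^i\Delta_jW_j$.

We claim that each point $(n_i-n_0,\mu_i)$ with $i\geq3g$ and $\mu_i<+\infty$ is a vertex of the Newton polygon of $Z_J(\cdot,y)$.

If $q=2$, all the $W_j$ are minimized at once by taking for $m_0,m_1,\ldots$ the elements of $\mathcal P(y)$ in increasing order. The slopes $(\mu_{i+1}-\mu_i)/\Delta_i=W_i$ are then strictly increasing, and the claim follows.

Assume that $q\geq3$. Let $i\geq3g$ with $\mu_{i+1}<+\infty$, and let $m$ be the minimizer on $\mathcal T_{i+1}(y)$. By Corollary \ref{Growth}, $W_{j+1}\geq qW_j$ for $j<i$. Put $R=\sum_{j<i}\Delta_jW_j$. This is the weight of $(m_0,\ldots,m_{i-1})$, so $R\geq\mu_i$. By \eqref{Gaps},
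$$R\leq W_i\sum_{j<i}\Delta_jq^{j-i}\leq W_i\Big(\frac1{q-1}+g\,q^{2g-2-i}\Big)\leq W_i\Big(\frac12+\frac g{3^{g+2}}\Big)<W_i.$$
Since $\Delta_i=1$, we obtain
$$\mu_{i+1}=R+W_i>2R\geq2\mu_i.$$
The slope from the $i$-th point to the next is therefore greater than $\mu_i$, while the slope from any earlier point to the $i$-th one is at most $\mu_i$. As this holds for every such $i$, the claim follows.

In both cases the slopes tend to infinity, unless there are finitely many of them, so $Z_J(\cdot,y)$ is entire. By \eqref{Gaps} we have $n_{3g}-n_0\leq4g$. To the right of this abscissa, every side of the Newton polygon has horizontal length one. Each such side corresponds to one simple zero in $K_\infty$, and to no other zero of the same valuation.
\end{proof}

\begin{remark}\label{Cases}
If $A$ has an element of degree $\gamma>0$, then $\Delta_j\leq\gamma$ for every $J$ and every $j$. So the hypothesis of Theorem \ref{RH} holds for all ideal classes as soon as $\gamma<p$. This covers every curve with $p>g+1$. For odd $p$, it also covers hyperelliptic curves of any genus, with $\infty$ a Weierstrass point. For $J=A$, the hypothesis also holds when the gaps at $\infty$ are $1,\ldots,g$ and $p\nmid g+1$.
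\end{remark}

\section{Examples}\label{Examples}

In both examples $q=4$ and $d=2$.

\subsection{The exponent $75$ over $\mathbb F_4[t]$}

Let $k=74$. Then $\mathcal P(-75)$ consists of $1,4,16,32$ and all powers of $2$ from $128$ on. The positive multiples $b$ of $3$ with $b\preceq-75$ are $21,33,36,48,129,132,\ldots$ We minimize $2m_0+m_1$. For $m_0=21,33,36,48$, the least possible values of $m_1$ are $288,132,129,129$. For $m_0\geq129$ the weight exceeds $258$. So the minimizer is $(33,132)$, of weight $198$.

By Corollary \ref{H1}, the leading term of \eqref{Carlitz} is indexed by $(10,0,4)$. Here $(w_0,w_1,w_2)=(20,20,32)$, and the two sides of \eqref{Minima} give
$$-\deg S_2(75)=2\cdot75+198=20+10\cdot20+4\cdot32=348.$$
By Corollary \ref{H2}, the dominant term of \eqref{Recursion} has index $33$, while the first non-zero term has index $21$. This is the shift by $12$ that Thakur observed (\cite{THA}, appendix A.11).

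\subsection{A curve with two leading terms}

Let $A=\mathbb F_4[x,z]/(z^{44}+z+x^{45})$. This affine curve is smooth and has one point at infinity, which is rational. We have $\deg x=44$ and $\deg z=45$, so $(1,x,z)$ is a frame of type $n=(0,44,45)$.

Let $k=330$. Then $\mathcal P(-331)$ consists of $1,4,16,32,128$ and all powers of $2$ from $512$ on. We minimize $45m_0+m_1$. The least possible $m_1$ is $672$ for $m_0=21$, and $132$ for $m_0=33$. Both tuples have weight $1617$. Every other value of $m_0$ is at least $36$ and gives a larger weight. So there are exactly two minimizers. The corresponding monomials have leading coefficient $1$, because their exponents are multiples of $3$. The two leading terms therefore cancel.

On the other side, $(w_0,w_1,w_2)=(192,192,720)$. By \eqref{Minima} the minimum of $\wt_n^*$ is $16320$. It is attained at both $(6,49,8)$ and $(10,0,20)$, as Theorem \ref{Duality} predicts. Thus the analogue of (H1) fails for this ring, and the hypothesis on the differences cannot be dropped from Theorem \ref{Unique} or from the first part of Theorem \ref{RH}.

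\begin{remark}
When $q$ is not prime, one cannot find the minimizer by first taking $m_0$ as small as possible, then $m_1$, and so on. The two examples show this. In particular, Lemmas 3.3 and 3.4 of \cite{SAS}, which assert uniqueness for non-increasing differences $\Delta_j$, do not hold as stated for $q=4$.
\end{remark}

\end{document}
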